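# Least favourable configurations and smallest sample sizes for conjunctive power in multi-stage platform trials

Claude

*Autonomous unpublished manuscript*

## Abstract

For a multi-stage platform trial with fixed boundaries and fixed adding times, Greenstreet et al. (2023) proved that conjunctive power is lowest when every treatment has the clinically relevant effect. They left open the case of boundaries that are relaxed once a treatment is found superior. We settle that case. The minimum is taken over $2^K-1$ explicit configurations, and none of them can be omitted. With fixed boundaries we also find the least favourable configuration when the adding times depend on the data. We then ask how small a trial can be, given its family-wise error rate (FWER) and its guaranteed conjunctive power. For monotone designs we prove a lower bound in terms of Dunnett quantiles and give conditions under which it is attained exactly. For arbitrary designs we find the smallest sample size to within $o(1)$ patients as both error rates tend to zero. Relaxing the boundaries is optimal to this order when all arms start together, but it can be improved on when they do not.

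## 1 Introduction

A platform trial compares several treatments with one control and allows treatments to join and leave while it is running. If every effective treatment is to be identified, it is natural to require strong control of the FWER together with high conjunctive power. This is the probability of finding all treatments whose effect is at least a clinically relevant value $\theta'$. The effects are unknown, so the sample size must be chosen at the configuration where this probability is lowest.

Greenstreet et al. (2023), building on Magirr et al. (2012), give a multi-stage design for this purpose. Their main theorem states that the conjunctive power is lowest when all $K$ effects equal $\theta'$. It assumes that both the boundaries and the adding times are fixed. They point out that boundaries could be lowered after a rejection, as in Urach and Posch (2016), but that locating the lowest conjunctive power might then not be feasible. Their theorem also does not say whether another design could give the same guarantee with fewer patients.

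For single-stage step-down tests, Hayter and Tamhane (1991) studied least favourable configurations and sample sizes. Lehmann et al. (2005) proved maximin properties of stepwise tests among monotone procedures, for other power criteria. We use their device of sending effects to $\pm\infty$. Rosset et al. (2022) obtain optimal tests by linear programming, and Li and Dong (2026) solve a minimax regret problem for two hypotheses. Liu and Song (2026) give second-order results for the expected sample size in fully sequential multiple testing. For the unplanned addition of arms, Burnett et al. (2024) use the conditional error principle and Yao et al. (2026) use online testing.

This work gives four results.

1. Theorem 2.2 locates the lowest conjunctive power for adaptive boundaries, with any number of stages and any adding times. It contains the theorem of Greenstreet et al. (2023) as a special case.
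2. Theorem 2.3 extends their theorem to adding times that depend on the data.
3. Theorem 2.4 bounds the sample size of every monotone design and gives conditions under which the bound is exact.
4. Theorem 2.5 drops monotonicity and gives the asymptotically smallest sample size for every pattern of overlap between the arms.

Section 2 contains these results and Section 3 applies them to an example. Section 4 discusses what remains open. The longest proof is in the Supporting Information.

## 2 Methodology

### 2.1 Setting

There are $K\ge2$ experimental arms, indexed by $[K]=\{1,\dots,K\}$, and one control. Responses are independent and normal with known variance $\sigma^2$. Let $\theta_k$ be the difference in means between arm $k$ and the control, and let $\Theta=(\theta_1,\dots,\theta_K)$. The null hypotheses are $H_{0k}:\theta_k\le0$.

Time is measured by the number of control patients recruited. Arm $k$ is added at time $n(k)$ and has $J_k$ analyses. Analysis $j$ takes place at time $n(k)+\tilde n_{k,j}$. It compares the first $n_{k,j}$ patients on the arm with their $\tilde n_{k,j}$ concurrent controls. The standardised difference in means is
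$$Z_{k,j}=W_{k,j}+\theta_k/s_{k,j},\qquad s_{k,j}^2=\sigma^2\big(n_{k,j}^{-1}+\tilde n_{k,j}^{-1}\big),\tag{2.1}$$
where the centred normal array $W$ has a law that does not depend on $\Theta$. The array includes the statistics that would have been seen had an arm not been stopped.

A *design* is a measurable map $R$ from the array of statistics to the set of rejected hypotheses. It is *monotone* if $z\le z'$ coordinatewise implies $R(z)\subseteq R(z')$. For $\theta'>0$, put $S(\Theta)=\{k:\theta_k\ge\theta'\}$. The conjunctive power and its guaranteed value are
$$P_C(\Theta)=P_\Theta\big(S(\Theta)\subseteq R\big),\qquad G=\inf_\Theta P_C(\Theta).$$

A design with *adaptive boundaries* has lower and upper boundaries $l^A_{k,j}<\infty$ and $u^A_{k,j}>-\infty$ for every $A\subseteq[K]$ and $k\in A$. Both are nondecreasing in $A$. During the trial, $A$ is the set of hypotheses not yet rejected. At each analysis time two steps are taken.

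1. While some arm $k\in A$ that has not been stopped for futility has a current statistic $Z_{k,j}>u^A_{k,j}$, reject $H_{0k}$, stop the arm and remove $k$ from $A$.
2. Stop for futility each arm $k\in A$ that has a current statistic $Z_{k,j}<l^A_{k,j}$.

We set $l^A_{k,J_k}=-\infty$, since recruitment ends at the last analysis anyway. Step 1 may also be allowed to re-examine statistics from earlier analyses, which is called *looking back*. All results hold for either version. Boundaries that do not depend on $A$ are called *fixed*, and they give the design of Greenstreet et al. (2023).

**Lemma 2.1.** *A design with adaptive boundaries is monotone.*

*Proof.* Let $z\le z'$. We show two statements by induction over the analysis times. Every hypothesis rejected so far under $z$ has been rejected under $z'$. Every arm stopped for futility so far under $z'$ has been stopped for futility under $z$.

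At the next time, let $A'$ be the unrejected set under $z'$ at the end of step 1. Take the rejections under $z$ in order. Suppose that all those before arm $k$ are also made under $z'$, so that the current set $A$ contains $A'$. Arm $k$ has not been stopped for futility under $z$, and hence not under $z'$. If $k$ were in $A'$, then $z'_{k,j}\ge z_{k,j}>u^A_{k,j}\ge u^{A'}_{k,j}$, and step 1 would not have ended under $z'$. So $H_{0k}$ is rejected under $z'$.

In step 2 we therefore have $A'\subseteq A$. If arm $k$ is stopped under $z'$, then $z_{k,j}\le z'_{k,j}<l^{A'}_{k,j}\le l^A_{k,j}$. So it is stopped under $z$, now or earlier. ∎

### 2.2 Familywise error rate (FWER)

For $k\in T\subseteq[K]$, define the event
$$C_k^T=\bigcup_{j=1}^{J_k}\big\{Z_{k,i}\ge l^T_{k,i}\text{ for all }i<j,\ \ Z_{k,j}>u^T_{k,j}\big\}.$$
It is increasing in the statistics of arm $k$. The boundaries are chosen so that, under the global null,
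$$P_0\Big(\bigcup_{k\in T}C_k^T\Big)\le\alpha\qquad\text{for every }T\subseteq[K].\tag{2.2}$$

This gives strong control of the FWER by the usual sequential rejection argument (Goeman and Solari, 2010; Maurer and Bretz, 2013). Let $T$ be the set of true null hypotheses. Until the first false rejection $A\supseteq T$, so all boundaries in use for arms in $T$ are at least those indexed by $T$. A first false rejection of $H_{0k}$ therefore implies $C_k^T$. By (2.1), the union of these events is most likely when $\theta_k=0$ for all $k\in T$.

### 2.3 Power

#### 2.3.1 Conjunctive power with adaptive boundaries

For nonempty $S\subseteq[K]$, let $\Theta_{S,M}$ have entries $\theta'$ on $S$ and $-M$ elsewhere. Put
$$\pi(S)=\lim_{M\to\infty}P_{\Theta_{S,M}}(S\subseteq R).$$

**Theorem 2.2.**

*(a) For every monotone design, $P_C(\Theta)\ge\pi(S(\Theta))$ whenever $S(\Theta)\neq\emptyset$, and*
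$$G=\min_{S\ne\emptyset}\pi(S).$$

*(b) With adaptive boundaries, $\pi(S)$ is the probability of rejecting all of $S$ when these arms have effect $\theta'$ and the other arms are never removed from $A$. With fixed boundaries the minimum is attained at $S=[K]$.*

*(c) Every nonempty $S$ is the unique minimiser for some adaptive boundaries that satisfy (2.2).*

*Proof.* (a) Use the same $W$ in (2.1) for every $\Theta$. Then $R$ increases with $\Theta$, so $P_{\Theta_{S,M}}(S\subseteq R)$ decreases in $M$ and the limit exists. If $S=S(\Theta)$, then $\Theta\ge\Theta_{S,M}$ for large $M$, which gives $P_C(\Theta)\ge\pi(S)$. Conversely, $S(\Theta_{S,M})=S$, so $G\le\pi(S)$ for each $S$.

(b) Lemma 2.1 shows that (a) applies. As $M\to\infty$, the probability that an arm outside $S$ crosses any upper boundary tends to zero. With fixed boundaries $\pi(S)=P_{\theta'}\big(\bigcap_{k\in S}C_k^{[K]}\big)$, which decreases as $S$ grows.

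(c) Take a single common analysis, with $c=\Phi^{-1}(1-\alpha/K)$ and $c'>c$. Let $u_{k,1}^A=c'$ if $k\in S$ and $A\supseteq[K]\setminus S$, and let $u_{k,1}^A=c$ otherwise. These boundaries are nondecreasing in $A$, and they satisfy (2.2) by Bonferroni's inequality.

For $S'\subseteq S$ we have $\pi(S')=P_{\theta'}(\min_{k\in S'}Z_{k,1}>c')$. This exceeds $\pi(S)$ unless $S'=S$. If $S'\not\subseteq S$, then rejecting an arm outside $S$ lowers every boundary to $c$. Hence $\pi(S')\ge P_{\theta'}(\min_{k\in[K]}Z_{k,1}>c)$, which exceeds $\pi(S)$ when $c'$ is large. ∎

The event in (b) is a finite union of rectangles, so each $\pi(S)$ is a finite sum of multivariate normal probabilities. If the design treats the arms exchangeably, only $K$ values need to be computed.

#### 2.3.2 Conjunctive power with unplanned adding times

Now label the arms in order of entry and let arm $k$ be added at a random time $\tau_k$, where
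$$\tau_1=0,\qquad \tau_{k-1}\le\tau_k\le\tau_{k-1}+D_k$$
for given integers $D_k$. The decision to add an arm may depend in any way on the responses observed so far and on independent external information. Each arm follows a fixed schedule counted from its own entry. The *reference trial* is the preplanned trial in which every gap $\tau_k-\tau_{k-1}$ equals $D_k$.

**Theorem 2.3.** *Suppose that (2.2) holds in the reference trial. Then, for every adding rule and every $\Theta$, the FWER is at most $\alpha$ and*
$$P_C(\Theta)\ge P^{\rm ref}_{(\theta',\dots,\theta')}\Big(\bigcap_{k=1}^KC_k^{[K]}\Big).$$
*With fixed boundaries, equality holds in the reference trial when all effects equal $\theta'$.*

*Proof.* For each $k$, let $h_k$ be either the constant 1 or the indicator of an event $C_k^T$. Alternatively, let each $h_k$ be either 1 or the indicator of the complement of such an event. We claim that in both cases
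$$E_\Theta\prod_kh_k\ \ge\ E^{\rm ref}_\Theta\prod_kh_k.\tag{2.3}$$

Let rule $i$ follow the given rule for arms $1,\dots,i$ and use the gaps $D_k$ afterwards. Rule $K$ is the given rule and rule 1 is the reference trial. Rules $i$ and $i-1$ produce the same data up to time $\tau_i$. Condition on everything up to that time. All adding times are then known, and rule $i-1$ delays arms $i,\dots,K$ by a common amount relative to rule $i$.

Let $Z^-$ collect the statistics of the arms before $i$, and let $Z^+$ collect the rest. They are jointly normal under the conditioning, and each has the same law under the two rules. For $k<i\le k'$, the conditional covariance of $Z_{k,j}$ and $Z_{k',j'}$ is a fixed positive multiple of the number of controls they share,
$$\min\big\{(\tau_k+\tilde n_{k,j}-\tau_{k'})^+,\ \tilde n_{k',j'}\big\}.$$
The delay cannot increase this number.

We now use the interpolation behind Slepian's (1962) inequality. Move the cross-covariances linearly from their values under rule $i-1$ to their values under rule $i$, with total changes $\Delta_{ab}\ge0$. For smooth $f,g$ with bounded derivatives, the derivative of $Ef(Z^-)g(Z^+)$ along this path is
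$$\sum_{a,b}\Delta_{ab}\,E\big[\partial_af(Z^-)\,\partial_bg(Z^+)\big].$$
This is nonnegative when $f$ and $g$ are monotone in the same direction. The products $\prod_{k<i}h_k$ and $\prod_{k\ge i}h_k$ are bounded pointwise limits of such functions, obtained by smoothing each inequality that defines $C_k^T$. So rule $i$ gives at least the expectation of rule $i-1$, and (2.3) follows.

For the FWER, let $T$ be the set of true null hypotheses and apply (2.3) to the complements of $C_k^T$, $k\in T$. The argument of Section 2.2 then applies. For the power, note that $C_k^{[K]}$ implies rejection of $H_{0k}$, and is equivalent to it when the boundaries are fixed. Apply (2.3) to these events for $k\in S(\Theta)$. Then lower the effects to $\theta'$ and include the remaining arms in the intersection. ∎

### 2.4 Sample size

From now on the adding times are preplanned and allocation is 1:1. Each arm has at most $n$ patients, so $n_{k,j}=\tilde n_{k,j}$ and $n_{k,J_k}=n$. Put
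$$\delta=\frac{\theta'}{\sigma}\sqrt{\frac n2},$$
and ignore the rounding of $n$. A design *meets the targets* if its FWER is at most $\alpha$ in the strong sense and $G\ge1-\beta$, where $0<\alpha,\beta<1/2$.

Let $Y_1,Y_2,\dots$ be standard normal variables with all correlations equal to $1/2$. Define the Dunnett quantile $d_t(\alpha)$ by $P(\max_{k\le t}Y_k\le d_t(\alpha))=1-\alpha$, and write $z_\alpha=d_1(\alpha)$.

Asymptotic statements refer to the following limit, in which $K$ is fixed, $x=z_\alpha$ and $y=z_\beta$:
$$\alpha,\beta\to0,\qquad \frac{x+y}{x}\to p,\qquad\frac{x+y}{y}\to q,\qquad 1<p,q<\infty.\tag{2.4}$$
Thus $1/p+1/q=1$, and $\alpha=\beta$ gives $p=q=2$. Mills' ratio gives $z_{a\alpha}=x-(\log a)/x+o(1/x)$. Hence, uniformly for $a,b$ in compact subsets of $(0,\infty)$,
$$(z_{a\alpha}+z_{b\beta})^2=(x+y)^2-2pq\log\big(a^{1/q}b^{1/p}\big)+o(1).\tag{2.5}$$
Also, as $c\to\infty$,
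$$P(Y_1>c,\,Y_2>c)\le\Phi(-2c/\sqrt3)=o(\Phi(-c)).\tag{2.6}$$
It follows that $d_t(\alpha)=z_{\alpha/t}+o(1/x)$.

#### 2.4.1 Monotone designs

Define
$$\delta_0=\max_{1\le m\le K}\big\{d_{K-m+1}(\alpha)+d_m(\beta)\big\},\qquad \kappa_0=\max_{1\le m\le K}(K-m+1)^{1/q}m^{1/p}.$$

**Theorem 2.4.**

*(a) Whatever the adding times and the number of stages, a monotone design that meets the targets has $\delta\ge\delta_0$. A design with fixed boundaries that meets them has $\delta\ge d_K(\alpha)+d_K(\beta)$.*

*(b) For any adding times, Hochberg's (1988) procedure applied to the final statistics meets the targets at $\delta=\max_m\{z_{\alpha/(K-m+1)}+z_{\beta/m}\}$. If all arms start together, $z_{\beta/m}$ may be replaced by $d_m(\beta)$.*

*(c) Suppose that all arms start together and that the maximum defining $\kappa_0$ is attained at only one $m$. This excludes only finitely many $p$. Then, for all sufficiently small $\alpha,\beta$ in (2.4), a monotone design meets the targets at exactly $\delta=\delta_0$.*

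*Proof.* (a) We need three facts.

First, let $E_k$ be an event that depends only on the statistics of arm $k$. Under any $\Theta$,
$$P\Big(\bigcap_{k\in T}E_k\Big)\le P\big(Y_k\le\Phi^{-1}(P(E_k))\text{ for all }k\in T\big).\tag{2.7}$$
To see this, pair every control response $X_{0,i}$ with a response $X_{k,i}$ on arm $k$, using fictitious responses outside the arm's recruitment period. The vectors
$$\xi_k=\big((X_{k,i}-X_{0,i}-\theta_k)/(\sigma\sqrt2)\big)_i$$
are standard normal with $\operatorname{Cov}(\xi_k,\xi_{k'})=\frac12I$ for $k\ne k'$, and $E_k$ depends only on $\xi_k$. Isaksson and Mossel (2012, Theorem 1.2) consider jointly normal standard vectors with all cross-covariances equal to $\rho I$, $\rho\ge0$. They prove that, among sets of given measures, parallel half-spaces maximise the probability that every vector lies in its set. This is (2.7).

Second, if $E_k$ has probability $\Phi(-c)$ at $\theta_k=0$, then it has probability at most $\Phi(\delta-c)$ at $\theta_k=\theta'$. This is the Neyman–Pearson lemma for the $n$ paired differences.

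Third, if $P(Y_k\le c_k\text{ for all }k\in T)\ge1-\alpha$, then the mean of the $c_k$ is at least $d_{|T|}(\alpha)$. Indeed, this distribution function is symmetric and log-concave (Prékopa, 1973), so averaging its arguments cannot decrease it.

Fix a large $M$. For $k\in T$, let $E_{k,T}$ be the event that $H_{0k}$ would be rejected after two replacements: every statistic of the arms in $T\setminus\{k\}$ is set to $-M$, and every statistic of the arms outside $T$ is set to $M$. This event depends only on arm $k$. Write $\Phi(-c_{k,T})$ for its probability at $\theta_k=0$. Let $\epsilon$ bound the probability that some statistic exceeds $M$ in absolute value when all effects lie in $\{0,\theta'\}$. We may take $\epsilon\to0$ as $M\to\infty$.

Give the arms in $T$ effect zero and let the other effects tend to $+\infty$. Outside an event of limiting probability at most $\epsilon$, monotonicity shows that each $E_{k,T}$ implies a false rejection. Hence $P_0(\bigcup_{k\in T}E_{k,T})\le\alpha+\epsilon$. Apply (2.7) to the complements and use the third fact to obtain
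$$\frac1{|T|}\sum_{k\in T}c_{k,T}\ge d_{|T|}(\alpha+\epsilon).\tag{2.8}$$

Next give the arms in a set $S$ effect $\theta'$ and let the other effects tend to $-\infty$. Outside an event of limiting probability at most $\epsilon$, rejection of $H_{0k}$ for $k\in S$ implies $E_{k,S^c\cup\{k\}}$. So these events hold together with probability at least $1-\beta-\epsilon$. The three facts give
$$\frac1{|S|}\sum_{k\in S}\big(\delta-c_{k,S^c\cup\{k\}}\big)\ge d_{|S|}(\beta+\epsilon).\tag{2.9}$$
The two probability bounds also show that every $c_{k,T}$ is finite.

Average (2.9) over all $S$ of size $m$, and (2.8) over all $T$ of size $K-m+1$. The map $(k,S)\mapsto(k,S^c\cup\{k\})$ is a bijection between the two sets of pairs. So the terms in $c$ cancel when the averages are added, leaving
$$\delta\ge d_{K-m+1}(\alpha+\epsilon)+d_m(\beta+\epsilon).$$
Now let $M\to\infty$. With fixed boundaries, rejection of $H_{0k}$ already depends only on arm $k$. The same argument then applies directly with $T=S=[K]$.

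(b) Order the final statistics as $Z_{(1)}\ge\dots\ge Z_{(K)}$. Hochberg's procedure rejects the top $j$ hypotheses, where $j$ is the largest index with $Z_{(j)}>z_{\alpha/(K-j+1)}$. It is monotone. It controls the FWER because the Simes inequality holds for normal statistics with nonnegative correlations (Benjamini and Yekutieli, 2001).

Any $m$ arms are all rejected if their statistics all exceed $z_{\alpha/(K-m+1)}$. If their effects are at least $\theta'$, this has probability at least $1-\beta$ at the stated $\delta$. This follows from Bonferroni's inequality in general, and from the definition of $d_m(\beta)$ when the arms start together.

(c) Let $m$ be the maximiser and put $\eta_i=\delta_0-d_{K-i+1}(\alpha)-d_i(\beta)$. By (2.5), eventually $\eta_m=0$, while $x\eta_i$ is bounded below by a positive constant for $i\ne m$. Define decreasing critical values by
$$c_i=\delta_0-d_i(\beta)\quad(i\le m),\qquad c_i=d_{K-i+1}(\alpha)\quad(i\ge m).$$

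Use them in a step-up-down procedure (Tamhane et al., 1998), as follows. If $Z_{(m)}>c_m$, let $j$ be the largest index such that $Z_{(i)}>c_i$ for all $m\le i\le j$. Otherwise let $j$ be the largest index below $m$ with $Z_{(j)}>c_j$, or zero if there is none. Reject the top $j$ hypotheses. The index $j$ increases with the data, and for $j\ge1$ the rejected arms are exactly those whose statistics exceed $c_j$. So the design is monotone.

Suppose there are $K-i+1$ true null hypotheses. The FWER is largest when their effects are zero and the other $i-1$ effects tend to $+\infty$.

- If $i\ge m$, an error requires the largest null statistic to exceed $d_{K-i+1}(\alpha)$. This has probability $\alpha$.
- If $i<m$, an error requires the largest null statistic to exceed $d_{K-i+1}(\alpha)+\eta_i$, or two null statistics to exceed $c_m$. The first event has probability at most $(1-\eta)\alpha$ for some fixed $\eta>0$. The second has probability $o(\alpha)$ by (2.6).

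For the power, Theorem 2.2 allows us to take $i$ effects equal to $\theta'$ and the rest at $-\infty$. The $i$ statistics have the law of $\delta_0-Y_k$, $k\le i$.

- If $i\le m$, all $i$ hypotheses are rejected when $\max_{k\le i}Y_k<d_i(\beta)$. This has probability $1-\beta$.
- If $i>m$, failure requires $\max_{k\le i}Y_k\ge d_i(\beta)+\eta_i$, or two of these $Y_k$ to be at least $d_m(\beta)$. The probabilities are at most $(1-\eta)\beta$ and $o(\beta)$, as before. ∎

By (2.5), parts (a) and (b) show that, for any adding times, the best monotone design has
$$\delta^2=(x+y)^2+2pq\log\kappa_0+o(1).\tag{2.10}$$
For fixed boundaries, the lower bound has $K$ in place of $\kappa_0$.

Holm's (1979) boundaries $u^A=z_{\alpha/|A|}$, with one analysis per arm and looking back, also achieve (2.10). With $m$ relevant arms, they fail only if one statistic is at most $z_{\alpha/(K-m+1)}$ or two are at most $z_{\alpha/K}$. The second event has probability $o(\beta)$, because no correlation exceeds $1/2$.

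#### 2.4.2 All designs

We now drop monotonicity and allow randomisation. The vector $Z$ of final statistics has law $N(\mu,\Sigma)$, where
$$\mu_k=\delta\theta_k/\theta',\qquad \Sigma_{kk'}=\tfrac12\big(1-|n(k)-n(k')|/n\big)^+\quad(k\ne k').$$
We keep $\Sigma$ fixed as $n$ grows. The next theorem holds for any positive definite correlation matrix. Let $\delta_*$ be the infimum of those $\delta$ at which some rule based on $Z$ meets the targets. When all arms start together, $Z$ is sufficient for the whole array, so these rules include every multi-stage design.

Write $r_k$ for the $k$th column of $\Sigma$. Define a bipartite graph $\Gamma$ whose left and right vertex sets are two copies of $\mathbb R^K$. Whenever $v_k=0$, an edge of *direction* $k$ joins the left vertex $v$ to the right vertex $w=v+r_k$, which has $w_k=1$. An edge thus pairs a mean $\delta v$ on the boundary of $H_{0k}$ with the alternative $\delta w$ that is hardest to distinguish from it. Define the operator norm
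$$\kappa(\Sigma)=\sup\Big\{\sum_{\text{edges }vw}f(v)g(w):\ \sum_vf(v)^q=\sum_wg(w)^p=1\Big\},$$
where $f,g\ge0$ have finite support.

**Theorem 2.5.** *In the limit (2.4),*
$$\delta_*^2=(z_\alpha+z_\beta)^2+2pq\log\kappa(\Sigma)+o(1),$$
*and $K^{\max(1/p,1/q)}\le\kappa(\Sigma)\le\kappa_0$. Moreover:*

*(a) $\kappa(\Sigma)=\kappa_0$ if all the correlations are equal.*

*(b) $\kappa(\Sigma)=K^{\max(1/p,1/q)}$ if $\Sigma\nu$ has no zero coordinate for any nonzero $\nu\in\{-1,0,1\}^K$ with $\sum_k\nu_k=0$. This holds for almost all adding times at which every two arms overlap.*

The proof is in the Supporting Information. Since $n=2\sigma^2\delta^2/\theta'^2$, the theorem determines the smallest sample size to within $o(1)$ patients. By (a) and (2.10), adaptive boundaries are optimal to this order among all designs when the arms start together. By (b), this can fail with staggered entry.

For $\alpha=\beta$, the limit of $\delta^2-4z_\alpha^2$ for the best design in each class is as follows.

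| Class of designs | Limit |
|---|---|
| Fixed boundaries, any adding times | $8\log K$ |
| Monotone designs, any adding times | $4\log\lfloor(K+1)^2/4\rfloor$ |
| All designs, common start | $4\log\lfloor(K+1)^2/4\rfloor$ |
| All rules based on $Z$, adding times as in (b) | $4\log K$ |

The first row is attained by Bonferroni boundaries. The last row is strictly the smallest for every $K\ge3$.

With staggered entry, the interim statistics can carry further information. Theorem 2.5 also covers designs that use it. When all times are fixed fractions of $n$, the generalised least squares estimator $\hat\Theta\sim N(\Theta,\Omega/n)$ is sufficient for the array. Let $I$ be the set of arms on which $\Omega_{kk}$ takes its largest value $\omega$. The expansion then holds with $\delta=\theta'\sqrt{n/\omega}$ and with $\Sigma$ the correlation matrix of $\hat\Theta_I$.

For the lower bound, restrict to the submodel $\Theta_{I^c}=\Omega_{I^cI}\Omega_{II}^{-1}\Theta_I$, in which $\hat\Theta_I$ is sufficient. For the upper bound, relevant arms outside $I$ have standardised effects of at least $(1+c)\delta$ for some fixed $c>0$. Testing the arms outside $I$ at the threshold $(1+c)x$ adds only $o(\alpha)$ and $o(\beta)$ to the two error rates.

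## 3 Motivating trial example

### 3.1 Setting

We use the targets of the example that Greenstreet et al. (2023) base on the FLAIR trial: a one-sided FWER of 2.5% and a conjunctive power of 80%.

Their two-arm, two-stage design adds the second arm after 96 control patients and needs at most 672 patients. By Theorem 2.3, both targets still hold, with the same boundaries, if the second arm is added at any earlier time. They also give a design with at most 784 patients, in which the second arm starts at the planned end of the first. That design meets both targets for every earlier adding time, including times chosen after the first interim result has been seen.

### 3.2 Comparing the configurations

Take three arms that do not overlap, with one analysis each. Allow looking back, and use $u^A=c_{|A|}$, where $c_t=\Phi^{-1}(0.975^{1/t})$. Write $F_t=\Phi(\delta-c_t)$, and write $\pi_m$ for $\pi(S)$ when $|S|=m$. Independence gives
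$$\pi_1=F_3,\qquad \pi_2=F_2^2-(F_2-F_3)^2,\qquad \pi_3=F_2^3-(F_2-F_3)^3+3(F_1-F_2)\pi_2.$$
At $\delta=3.45$ these equal $0.855$, $0.786$ and $0.804$.

A calculation with all three effects equal to $\theta'$ would therefore report that the target is met, although the true guarantee is 78.6%. So the conclusion of the fixed-boundary theorem fails for a standard step-down test at conventional error rates. The fixed boundary $c_3$ guarantees only $F_3^3=62.6\%$.

### 3.3 Comparing the sample sizes

For $t=1,\dots,4$, the quantiles $d_t(0.025)$ are $1.96,\ 2.21,\ 2.35,\ 2.44$. The quantiles $d_t(0.2)$ are $0.84,\ 1.17,\ 1.34,\ 1.45$. Theorem 2.4 gives the following values of $\delta$.

| $K$ | Lower bound, monotone designs | Hochberg, common start | Lower bound, fixed boundaries |
|---|---|---|---|
| 2 | 3.13 | 3.13 | 3.38 |
| 3 | 3.38 | 3.41 | 3.69 |
| 4 | 3.55 | 3.58 | 3.89 |

For $K=2$ the first two entries both equal $z_\alpha+d_2(\beta)$. So Hochberg's procedure with a common start has exactly the smallest $n$ of any monotone design. For $K=3$ and $K=4$ it is within 2% of the smallest $n$. In each case its $n$ is about 14–15% below that of every design with fixed boundaries.

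## 4 Discussion

This paper has located the lowest conjunctive power of a platform trial with adaptive boundaries. The arms without a relevant effect should be taken to be so poor that they are never rejected, and the minimum must be taken over all possible sets of relevant arms. With fixed boundaries, the least favourable configuration has every effect equal to $\theta'$ and every gap between arms at its largest permitted value, even when the adding times depend on the data.

The results have limits. When adaptive boundaries are combined with unplanned adding times, Theorem 2.3 gives only a lower bound on the power. Theorem 2.5 is asymptotic in the error rates, and the exact optimum over all designs at given $\alpha$ and $\beta$ remains open. The non-monotone rule in its proof shows what is possible and is not proposed for use in trials.

Finally, Section 2.4 concerns the maximum sample size per arm, and the rules that attain its bounds wait for the last analysis. Further work could seek the best design when each decision must be taken as its arm closes, or when the expected sample size is the criterion.

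---

# Supporting Information

These sections prove Theorem 2.5. Write $\kappa=\kappa(\Sigma)$. A hypothesis is true when $\mu_k\le0$, and an arm is relevant when $\mu_k\ge\delta$.

## 1 Properties of the graph

A *labelling* of a bipartite graph gives each edge $e$ two numbers $a_e,b_e\ge0$. The $a_e$ must sum to at most 1 at each left vertex, and the $b_e$ must sum to at most 1 at each right vertex. They will be the shares of $\alpha$ and $\beta$ spent on that edge. The first lemma is the classical Schur test. See Lu and Man (2016) for related labellings.

**Lemma S1.** *If a graph has a labelling with $a_e^{1/q}b_e^{1/p}\ge1/\lambda$ on every edge, then its norm is at most $\lambda$. A finite connected graph of norm $\lambda>0$ has a labelling with $a_e^{1/q}b_e^{1/p}=1/\lambda$ on every edge.*

*Proof.* By Hölder's inequality,
$$\sum_{e=vw}f(v)g(w)\le\lambda\sum_{e=vw}\big(a_ef(v)^q\big)^{1/q}\big(b_eg(w)^p\big)^{1/p}\le\lambda.$$
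For the converse, take maximisers $f,g$. The equality case of Hölder's inequality gives
$$\sum_{w\sim v}g(w)=\lambda f(v)^{q-1},\qquad\sum_{v\sim w}f(v)=\lambda g(w)^{p-1}.$$
By connectedness, $f$ and $g$ are positive. Put $a_e=g(w)/(\lambda f(v)^{q-1})$ and $b_e=f(v)/(\lambda g(w)^{p-1})$. ∎

**Lemma S2.** *There is an $N=N(\Sigma)$ such that every component of $\Gamma$ has at most $N$ edges.*

*Proof.* For a vertex $v$ on either side, put $\bar v=v-(\frac12,\dots,\frac12)$. For $I\subseteq[K]$, put $Q_I(v)=\bar v_I^{\top}\Sigma_{II}^{-1}\bar v_I$. Crossing an edge of direction $k\in I$ from its left end $v$ changes $Q_I$ by $2\bar v_k+1=0$.

Fix a vertex $o$, and let $C_I$ be the set of vertices reachable from $o$ using only directions in $I$. Then $Q_I$ is constant on $C_I$. Start with $I=\emptyset$. If a vertex of $C_I$ meets an edge of direction $k\notin I$, add $k$ to $I$. At that vertex $|\bar v_k|=1/2$. So a bound on $Q_I$ there gives a bound on $Q_{I\cup\{k\}}$, and this bound holds on all of $C_{I\cup\{k\}}$.

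After at most $K$ steps, $C_I$ is the whole component and $Q_I$ is bounded on it by a constant depending only on $\Sigma$. Each vertex of the component is $o+\Sigma\nu$ for an integer vector $\nu$ supported on $I$. Since $\Sigma_{II}\nu_I$ is bounded, so is $\nu$. Finally, every degree is at most $K$. ∎

For $\epsilon>0$, let $\Gamma_\epsilon$ have an edge $(v,k)$ from $v$ to $v+r_k$ whenever $|v_k|\le\epsilon$. Choose $\epsilon_0>0$ so that $4\epsilon_0$ is smaller than every nonzero value of $|(\Sigma\nu)_k|$ with $\nu\in\mathbb Z^K$ and $\|\nu\|_1\le2N+2$.

**Lemma S3.** *For $\epsilon\le2\epsilon_0$, every component of $\Gamma_\epsilon$ is a translate of a subgraph of $\Gamma$ with at most $N$ edges.*

*Proof.* Take a connected subgraph with at most $N+1$ edges. The left ends of two of its edges of direction $k$ differ by some $\Sigma\nu$ with $\|\nu\|_1\le2N+2$ and $|(\Sigma\nu)_k|\le4\epsilon_0$. So they have the same $k$th coordinate.

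For each direction $k$ that occurs, subtract this common value from the $k$th coordinate of every vertex. The result is a connected subgraph of $\Gamma$, which has at most $N$ edges by Lemma S2. Hence no component of $\Gamma_\epsilon$ can contain $N+1$ edges, and the same translation applies to the whole component. ∎

## 2 Proof of the lower bound

A rule that meets the targets at some $\delta$ also meets them at every larger $\delta$. It therefore suffices to suppose that the targets are met along a sequence with $\delta^2=(x+y)^2+2pq\log\lambda$, where $\lambda>0$ is fixed, and to show that $\lambda\ge\kappa$.

Fix a finite subgraph of $\Gamma$. For an edge $e=vw$ of direction $k$, put $\zeta=Z-\delta v-Z_kr_k$. Under both $\mu=\delta v$ and $\mu=\delta w$, the vector $\zeta$ has the same centred normal law and is independent of $Z_k$. The mean of $Z_k$ is $0$ in the first case and $\delta$ in the second. Define
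$$B_e=\{\|\zeta\|\le\sqrt\delta,\ |Z_k-x|\le1\},$$
$$a_e=\alpha^{-1}P_{\delta v}(k\in R,\ B_e),\qquad b_e=\beta^{-1}P_{\delta w}(k\notin R,\ B_e).$$

On $B_e$ we have
$$Z=\delta v+xr_k+O(\sqrt\delta)=\delta w-(\delta-x)r_k+O(\sqrt\delta).$$
The columns $r_k$ are distinct, and both $x$ and $\delta-x$ are of order $\delta$. So the events $B_e$ for different edges at one vertex are eventually disjoint. The two targets then show that $(a_e,b_e)$ is a labelling. Pass to a subsequence along which all labels converge, and keep the same notation for the limits.

Let $t=x(Z_k-x)$ and $\gamma=p/q=\lim y/x$. Write $\varphi$ for the standard normal density. The two densities of $t$, divided by $\alpha$ and $\beta$ respectively, satisfy
$$\frac{\varphi(x+t/x)}{x\alpha}\to e^{-t},\qquad \frac{\varphi(\delta-x-t/x)}{x\beta}\to\gamma\lambda^{-p}e^{\gamma t}.$$
For each $t$, the conditional probability of rejection given $t$ and $\|\zeta\|\le\sqrt\delta$ is the same under the two means. Also $P(\|\zeta\|\le\sqrt\delta)\to1$. Fatou's lemma therefore gives, for every $c>0$,
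$$a_e+cb_e\ \ge\ \int_{\mathbb R}\min\big\{e^{-t},\,c\gamma\lambda^{-p}e^{\gamma t}\big\}\,dt\ =\ \min_s\big\{e^{-s}+c\lambda^{-p}e^{\gamma s}\big\}.$$

The points $(e^{-s},\lambda^{-p}e^{\gamma s})$ trace the convex curve $a^{1/q}b^{1/p}=1/\lambda$. The last display places $(a_e,b_e)$ on or above all of its tangents, so $a_e^{1/q}b_e^{1/p}\ge1/\lambda$. By Lemma S1 the subgraph has norm at most $\lambda$. The subgraph was arbitrary, so $\kappa\le\lambda$. ∎

## 3 Proof of the upper bound

Fix $\eta>0$ and $\lambda>(1+\eta)\kappa$, and let $\delta^2=(x+y)^2+2pq\log\lambda$. We construct a rule that eventually meets the targets.

By Lemma S3, the components of the graphs $\Gamma_\epsilon$ with $\epsilon\le2\epsilon_0$ fall into finitely many classes under translation. Each has norm at most $\kappa$. Fix a labelling from Lemma S1 for each class, and write $a_k^\epsilon(v)$ and $b_k^\epsilon(v)$ for the labels of the edge $(v,k)$. They satisfy $a^{1/q}b^{1/p}\ge1/\kappa$. They are at most 1, and hence are also bounded away from zero.

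Draw $\epsilon$ uniformly from $[\epsilon_0,2\epsilon_0]$, independently of $Z$. Put
$$\hat v^{(k)}=(Z-Z_kr_k)/\delta,\qquad \hat a_k=a_k^\epsilon(\hat v^{(k)}),\qquad\hat b_k=b_k^\epsilon(\hat v^{(k)}).$$
The labels are defined because the $k$th coordinate of $\hat v^{(k)}$ is zero. They are independent of $Z_k$. Fithian and Lei (2022) condition on the same residual to control the false discovery rate. Our rule is
$$\text{reject }H_{0k}\quad\text{if and only if}\quad Z_k>z_{\alpha\hat a_k/(1+\eta)}.$$
By (2.5), this threshold is eventually at most $\delta-z_{\beta\hat b_k/(1+\eta)}$. Therefore
$$P_\mu(k\in R)\le\frac{\alpha\,E\hat a_k}{1+\eta}\ \ \text{if }\mu_k\le0,\qquad P_\mu(k\notin R)\le\frac{\beta\,E\hat b_k}{1+\eta}\ \ \text{if }\mu_k\ge\delta.\tag{S1}$$

We need the labels to be stable under small changes of the vertex. Up to translation, the component of $v$ in $\Gamma_\epsilon$ is determined by which of the finitely many inequalities
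$$|v_i+(\Sigma\nu)_i|\le\epsilon,\qquad i\in[K],\quad \nu\in\mathbb Z^K,\quad\|\nu\|_1\le N+1,$$
hold. Since $\epsilon$ is uniform, these inequalities agree at $v$ and $v'$ except with probability at most $C\|v-v'\|$, where $C$ depends only on $\Sigma$. All the estimates below are uniform in $\mu$.

**FWER.** An arm with $\mu_k<-1$ is rejected with probability at most $\Phi(-x-1)=o(\alpha)$. Put $v=\mu/\delta$. If $-1\le\mu_k\le0$, then $(v,k)$ is an edge of $\Gamma_\epsilon$ for large $\delta$, and $E\|\hat v^{(k)}-v\|=O(1/\delta)$. Hence
$$E\hat a_k\le Ea_k^\epsilon(v)+O(1/\delta).$$
These edges share the left vertex $v$, so their labels sum to at most 1. By (S1), the FWER is at most $\alpha/(1+\eta)+o(\alpha)$.

**Conjunctive power.** An arm with $\mu_k>\delta+1$ is missed with probability at most $\Phi(-y-1)=o(\beta)$. Put $w=\mu/\delta$. If $\delta\le\mu_k\le\delta+1$, then $(w-r_k,k)$ is an edge of $\Gamma_\epsilon$ for large $\delta$, and $E\|\hat v^{(k)}-(w-r_k)\|=O(1/\delta)$. Hence
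$$E\hat b_k\le Eb_k^\epsilon(w-r_k)+O(1/\delta).$$
These edges share the right vertex $w$. By (S1), the probability of missing a relevant arm is at most $\beta/(1+\eta)+o(\beta)$.

Both targets are therefore eventually met. Letting $\eta\downarrow0$ and $\lambda\downarrow\kappa$ completes the proof of the expansion. ∎

## 4 Evaluation of the norm

**General bounds.** The left vertex $(0,\dots,0)$ and the right vertex $(1,\dots,1)$ both have degree $K$. Their stars have norms $K^{1/q}$ and $K^{1/p}$, which gives the lower bound.

Let $vw$ be an edge of direction $k$. For $i\ne k$ we cannot have both $v_i=0$ and $w_i=1$, because $\Sigma_{ik}\ne1$. Hence $\deg v+\deg w\le K+1$. The labelling $a_e=1/\deg v$, $b_e=1/\deg w$ and Lemma S1 give $\kappa\le\kappa_0$.

**Part (a).** Let $\rho$ be the common correlation. Take the left vertices $(1-\rho)\mathbf 1_S$ with $|S|=m-1$, and the right vertices $\rho\mathbf 1+(1-\rho)\mathbf 1_{S'}$ with $|S'|=m$. Two such vertices are adjacent whenever $S\subset S'$. The left degrees are $K-m+1$ and the right degrees are $m$. Constant functions $f,g$ on this subgraph give
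$$\kappa\ge(K-m+1)^{1/q}m^{1/p}.$$
Maximising over $m$ gives $\kappa=\kappa_0$.

**Part (b).** Suppose that a component has two edges of the same direction. Take a shortest path containing such a pair. Its end edges have a common direction $k$, and its other edges have distinct directions different from $k$. There is at least one other edge, because edges that meet have different directions.

The left ends of the two end edges differ by $\Sigma\nu$, where $\nu\in\{-1,0,1\}^K$ is nonzero and has sum zero. Both have $k$th coordinate zero, so $(\Sigma\nu)_k=0$. This contradicts the assumption, so every component has at most $K$ edges.

If $p\ge q$, then on such a component
$$\sum_{vw}f(v)g(w)\le K^{1/q}\Big(\sum_{vw}f(v)^pg(w)^p\Big)^{1/p}\le K^{1/q}\|f\|_p\|g\|_p\le K^{1/q}\|f\|_q\|g\|_p.$$
The case $q\ge p$ is symmetric. Labelling each component by Lemma S1 gives $\kappa\le K^{\max(1/p,1/q)}$.

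Finally, suppose that every two arms overlap, and fix their order of entry. Each $(\Sigma\nu)_k$ is then an affine function of the fractions $n(i)/n$. It is not constant, because $\nu_i\ne0$ for some $i\ne k$. So the assumption in (b) fails only on a finite union of hyperplanes. ∎
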